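\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cell}{\mathrm{cell}}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\AW}{AW}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\title[Diagonals and nonrealizable chain complexes]{Diagonals and nonrealizable equivariant chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be an elementary abelian $p$-group and $K_*$ the Koszul complex of $\FF_pG$. R\"uping and Stephan determined for which cycles $w$ of $K_*$ the mapping cone of multiplication by $w$ comes from a free $G$-space. We give a short proof of their theorem. In degree at least two, the diagonal of a realizing space splits $K_*$ off the cone, so $w$ is a boundary. The nonempty realizable cones are obtained from a torus by one equivariant gluing.
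\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Carlsson \cite{Car86}, the mod $p$ Betti numbers of a nonempty, finite, free $(\ZZ/p)^a$-CW complex add up to at least $2^a$. VandeBogert \cite{Van26} recently gave a proof for $p=2$. For odd $p$ and $a\geq 8$, the analogous statement for finite, free chain complexes fails by work of Iyengar and Walker \cite{IW18}. Their examples are mapping cones of multiplication by a cycle of degree $2$ on a Koszul complex. R\"uping and Stephan showed that no free action gives rise to these examples, as part of the following classification \cite[Theorem~A]{RS22}. The purpose of this note is to prove it by elementary means.

\begin{thmx}[Corollary~\ref{cor:nonrealizable}, Theorem~\ref{thm:realizable}]\label{thm:A}
Let $G=(\ZZ/p)^a$, let $K_*$ be the Koszul complex on a minimal generating set of the augmentation ideal of $\FF_pG$, and let $w\in K_r$ be a cycle. The mapping cone $\Cone(w)_*$ of $w\colon\Sigma^rK_*\to K_*$ is quasi-isomorphic over $\FF_pG$ to the singular chains of some topological space with a free $G$-action if and only if $r\leq 1$ or $w$ is a boundary.
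\end{thmx}

The argument for $r\geq 2$ runs as follows. The complex $K_*$ is a tensor product of $a$ complexes concentrated in degrees $0$ and $1$. A chain map to such a complex only involves degrees at most $2$, where $\Cone(w)_*$ and $K_*$ coincide. So the cone maps to each of the $a$ factors. If the cone comes from a space, the diagonal combines these into a map to $K_*$, which restricts to an automorphism of $K_*$. As $w$ bounds in the cone, it then bounds in $K_*$. More generally, we prove:

\begin{thmx}[Theorem~\ref{thm:split}]\label{thm:B}
Let $C_*$ be a nonnegatively graded complex of free $\FF_pG$-modules that contains $K_*$ as a subcomplex and equals it in degrees at most $2$. If $C_*$ is quasi-isomorphic to the singular chains of a free $G$-space, then $K_*$ is a direct summand of $C_*$.
\end{thmx}

For the converse direction of Theorem~\ref{thm:A}, we identify $K_*$ with the cellular chain \emph{algebra} of the $a$-torus $T$. Gluing $D^{r+1}\times T$ to $T$ then realizes the cone on any spherical homology class of $T$. Zero classes and classes of degree one are spherical.

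The closest earlier work is the proof in \cite{RS22}, and we know of no other. There, the cochains of a free $G$-space are filtered by powers of the augmentation ideal. The resulting spectral sequence is shown to be multiplicative, its $E_1$-page is determined as an algebra using $\cup_1$-products, and the differential $d_{r(p-1)}$ is found to contradict the Leibniz rule. The case $r=1$ is settled by computing an action of the automorphisms of $\FF_pG$ on $H_*(K_*)$. We need neither this action nor the spectral sequence, and we do not reprove the structure theorem \cite[Theorem~B]{RS22} for the latter. The insight that products obstruct realizability is due to R\"uping and Stephan. So are the use of the torus as a model for the complex $K_*$ and the realizing spaces when $w$ is a boundary or $r=0$.

In \cite[Sections~4 and~5]{Pup09}, Puppe bounded Betti numbers by factoring a map between Koszul complexes over a polynomial ring through a model of the action. He obtained the bound $2^a$ for tori and $2$-tori when the minimal model is a differential graded algebra, in analogy with \cite[Proposition~1.4]{BE77}. Our proof of Theorem~\ref{thm:B} has a similar shape, but it uses the diagonal only as an equivariant chain map.

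In \cite[Lemma~1.10, Example~1.11]{BF15}, Buchweitz and Flenner deduced the indecomposability of Koszul complexes from the injectivity of the leading part of the differential. Lemma~\ref{lem:endo} is a variant of this standard argument.

Section~\ref{sec:conv} fixes notation. We prove Theorem~\ref{thm:B} and the nonrealizability statement in Section~\ref{sec:non}, and construct the realizing spaces in Section~\ref{sec:real}.

\section{Conventions for Koszul complexes and cones}\label{sec:conv}

Let $\FF$ be a field of characteristic $p$. Chains, homology and tensor products are taken over $\FF$, and $G$ acts diagonally on tensor products. We call a complex of $\FF G$-modules \emph{realizable} if it is quasi-isomorphic over $\FF G$ to the singular chain complex $S_*(X)$ of a space $X$ with a free $G$-action. The empty space is allowed.

Write $G=\langle f_1\rangle\times\dots\times\langle f_a\rangle$ and $\lambda_i=f_i-1$. The ring $\FF G$ is local, its maximal ideal is the augmentation ideal $I$, and $\lambda_1,\dots,\lambda_a$ form a basis of $I/I^2$. The Koszul complex $K_*$ is the differential graded algebra (dga) given by the exterior algebra over $\FF G$ on generators $z_1,\dots,z_a$ of degree one with $dz_i=\lambda_i$. Any other minimal generating set of $I$ differs from this one by an invertible matrix over $\FF G$ and thus yields an isomorphic dga. The monomials $z_s$ for $n$-element subsets $s\subset\{1,\dots,a\}$ form an $\FF G$-basis of $K_n$. We have $dK_*\subset IK_*$ and $H_0(K_*)=\FF$.

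Let $K^{(i)}_*$ be the Koszul complex of $\lambda_i$ over $\FF\langle f_i\rangle$. It is concentrated in degrees $0$ and $1$. We let $f_j$ act trivially on it for $j\neq i$. Multiplication is an isomorphism of dgas
\begin{equation}\label{eq:tensor}
K^{(1)}_*\otimes\dots\otimes K^{(a)}_*\cong K_*.
\end{equation}
It is $\FF G$-linear, because the diagonal action of $f_i$ only affects the $i$-th factor. Setting $\lambda_j$ and $z_j$ to zero for all $j\neq i$ defines an $\FF G$-linear chain map $\pi_i\colon K_*\to K_*^{(i)}$, which is an isomorphism on $H_0$.

For a cycle $w\in K_r$ with $r\geq 0$, we write the mapping cone as
\begin{equation}\label{eq:cone}
\Cone(w)_*=K_*\oplus eK_*,\qquad d(ex)=wx+(-1)^{r+1}e\,dx,
\end{equation}
where $e$ is a symbol of degree $r+1$ and $K_*$ is a subcomplex. Up to isomorphism, the cone depends only on $[w]\in H_r(K_*)$. Indeed, the identity of $K_*$ together with $ex\mapsto ex+vx$ is an isomorphism $\Cone(w+dv)_*\to\Cone(w)_*$.

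We use two standard facts. First, quasi-isomorphic bounded below complexes of free modules are chain homotopy equivalent \cite[Theorem~10.4.8]{Wei94}. Second, the cellular and singular chains of a free $G$-CW complex are quasi-isomorphic over $\FF G$. (Both receive a quasi-isomorphism from the complex that consists in degree $n$ of the singular $n$-chains in the $n$-skeleton with boundary in the $(n-1)$-skeleton.)

\section{Nonrealizable mapping cones}\label{sec:non}

We begin with a criterion for an endomorphism of $K_*$ to be invertible.

\begin{lemma}\label{lem:endo}
An $\FF G$-linear chain map $\varphi\colon K_*\to K_*$ that is nonzero on $H_0$ is an isomorphism.
\end{lemma}

\begin{proof}
We first note that for $n\geq1$ and $x\in K_n$,
\begin{equation}\label{eq:linear}
dx\in I^2K_{n-1}\quad\Longrightarrow\quad x\in IK_n.
\end{equation}
Indeed, if $x\equiv\sum_s c_sz_s$ modulo $IK_n$ with $c_s\in\FF$, then
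\[
dx\equiv\sum_s\sum_{i\in s}\pm c_s\lambda_iz_{s\setminus\{i\}}\pmod{I^2K_{n-1}},
\]
and the $\lambda_iz_{s\setminus\{i\}}$ are distinct members of the basis $\{\lambda_iz_t\}$ of $IK_{n-1}/I^2K_{n-1}$.

By assumption, $\varphi_0$ is multiplication by an element outside $I$, that is, by a unit. Suppose that $\varphi_{n-1}$ is an isomorphism and that $x\in K_n$ satisfies $\varphi(x)\in IK_n$. Then $\varphi(dx)=d\varphi(x)\in I^2K_{n-1}$. Hence $dx\in I^2K_{n-1}$, and $x\in IK_n$ by \eqref{eq:linear}. Thus $\varphi_n$ is injective modulo $I$. Its determinant is therefore a unit of $\FF G$, which completes the induction.
\end{proof}

The following result is Theorem~\ref{thm:B} over an arbitrary field of characteristic $p$.

\begin{theorem}\label{thm:split}
Let $C_*$ be a nonnegatively graded complex of free $\FF G$-modules with subcomplex $K_*$ such that $C_n=K_n$ for $n\leq2$. If $C_*$ is realizable, then there is an $\FF G$-linear chain map $\rho\colon C_*\to K_*$ that is the identity on $K_*$.
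\end{theorem}

\begin{proof}
Let $X$ realize $C_*$. Since $G$ permutes the singular simplices of $X$ freely, there are mutually inverse $\FF G$-chain homotopy equivalences $u\colon C_*\to S_*(X)$ and $v\colon S_*(X)\to C_*$. The iterated Alexander--Whitney diagonal $\AW\colon S_*(X)\to S_*(X)^{\otimes a}$ is natural in $X$, hence $\FF G$-linear. It sends a point $x$ to $x\otimes\dots\otimes x$, so it is an isomorphism on $H_0(X)\cong H_0(K_*)=\FF$. Therefore
\[
\Delta=v^{\otimes a}\circ\AW\circ u\colon C_*\longrightarrow C_*^{\otimes a}
\]
is an $\FF G$-linear chain map and an isomorphism on $H_0$.

Extend $\pi_i\colon K_*\to K_*^{(i)}$ to $C_*$ by letting it vanish in degrees at least $2$. This is still a chain map: the only conditions are $d\pi_i=\pi_id$ on $C_1=K_1$ and $\pi_id=0$ on $C_2=K_2$. Using \eqref{eq:tensor}, we obtain an $\FF G$-linear chain map
\[
\psi\colon C_*\xrightarrow{\ \Delta\ }C_*^{\otimes a}\xrightarrow{\ \pi_1\otimes\dots\otimes\pi_a\ }K^{(1)}_*\otimes\dots\otimes K^{(a)}_*\cong K_*.
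\]
It is an isomorphism on $H_0$, since $\Delta$ and the $\pi_i$ are. By Lemma~\ref{lem:endo}, its restriction $\varphi$ to $K_*$ is an automorphism. Set $\rho=\varphi^{-1}\psi$.
\end{proof}

This gives one direction of Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:nonrealizable}
Let $w\in K_r$ be a cycle with $r\geq2$. If $\Cone(w)_*$ is realizable, then $w$ is a boundary in $K_*$.
\end{corollary}

\begin{proof}
The cone equals $K_*$ in degrees at most $r$, so Theorem~\ref{thm:split} provides a retraction $\rho\colon\Cone(w)_*\to K_*$. Then $w=\rho(w)=\rho(de)=d\rho(e)$.
\end{proof}

\section{Realizable mapping cones}\label{sec:real}

In this section $\FF=\FF_p$. We prove the other direction of Theorem~\ref{thm:A}.

\begin{theorem}\label{thm:realizable}
Let $w\in K_r$ be a cycle. If $r\leq1$ or $w$ is a boundary, then $\Cone(w)_*$ is realized by a finite, free $G$-CW complex.
\end{theorem}

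Give $S^1\subset\mathbb{C}$ the CW structure whose vertices are the $p$-th roots of unity, and give $T=(S^1)^a$ the product structure. We identify $G$ with the subgroup of vertices of $T$, taking for $f_i$ the element $\exp(2\pi\sqrt{-1}/p)$ of the $i$-th circle. Translation makes $T$ a finite, free $G$-CW complex.

\begin{lemma}\label{lem:torus}
The multiplication $T\times T\to T$ is cellular. With the induced product, $C_*^{\cell}(T)$ is isomorphic to $K_*$ as a dga over $\FF G$.
\end{lemma}

\begin{proof}
The multiplication of $S^1$ is cellular, since it maps vertices to vertices and its target is one-dimensional. On cellular chains, a vertex acts by translation, and the product of two edges is zero for degree reasons. So the chain algebra of the $i$-th circle is $K_*^{(i)}$, with $z_i$ the edge from $1$ to $f_i$. The multiplication of $T$ is a permutation of coordinates followed by the product of these $a$ multiplications. Hence it is cellular, and $C_*^{\cell}(T)$ is the tensor product dga \eqref{eq:tensor}.
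\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:realizable}]
If $r=0$ and $w$ is not a boundary, then $w\notin I$ is a unit. The cone is acyclic, and the empty space realizes it.

In the remaining cases, choose a CW structure on $S^r$ and regard $D^{r+1}$ as $S^r$ with one further cell $e$. There is a cellular map $\gamma\colon S^r\to T$ such that the cycle $\gamma_*(de)\in K_r$ is homologous to $w$. If $w$ is a boundary, take $\gamma$ constant with value $1$. If $r=1$, use cellular approximation and the surjectivity of the Hurewicz map $\pi_1(T)\to H_1(T;\FF_p)=H_1(K_*)$. Define
\[
X_\gamma=T\cup_\theta(D^{r+1}\times T),\qquad \theta\colon S^r\times T\to T,\quad\theta(y,t)=\gamma(y)t,
\]
and let $G$ act by translation on both copies of $T$. The map $\theta$ is equivariant. By Lemma~\ref{lem:torus} it is cellular and induces $c\otimes x\mapsto\gamma_*(c)x$ on chains. Thus $X_\gamma$ is a finite, free $G$-CW complex whose cells are those of $T$ and their products with $e$. Its cellular chain complex is $K_*\oplus eK_*$, and the boundary formula for product cells gives
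\[
d(ex)=\gamma_*(de)\,x+(-1)^{r+1}e\,dx.
\]
By \eqref{eq:cone}, this complex is $\Cone(\gamma_*(de))_*\cong\Cone(w)_*$.
\end{proof}

\begin{example}
The construction recovers the spaces used in \cite[Section~8]{RS22}. A constant $\gamma$ gives $S^{r+1}\times T$. The inclusion of the first circle represents $\lambda_1^{p-1}z_1$ and gives $S^3\times(S^1)^{a-1}$, where the first copy of $S^1\cup_\theta(D^2\times S^1)$ is identified with $S^3\subset\mathbb{C}^2$ by $(y,t)\mapsto(yt,\sqrt{1-|y|^2}\,t)$. In this second case a nonzero class of $H_1(K_*)$ dies in the cone. Hence the hypothesis $C_2=K_2$ in Theorem~\ref{thm:split} cannot be dropped.
\end{example}

\begin{remark}
R\"uping and Stephan ask at the end of \cite{RS22} which semifree dg-modules over $K_*$ are realizable. Theorem~\ref{thm:split} applies to all those obtained from $K_*$ by adjoining generators of degree at least $3$. If such a module is realizable, its homology contains $H_*(K_*)=H_*(T)$ and so has total dimension at least $2^a$.
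\end{remark}

\end{document}
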